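\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Conf}{Conf}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{conventions}{Conventions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Algebraic cycles and pointed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space of smooth hypersurfaces of degree $d\ge 9$ and dimension $n\ge2$ with $m$ marked points has finite-dimensional Chow ring if and only if $m\le 3d-1$. Plane curves behave better: their Chow ring remains tautological up to $m=4d-5$.
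\end{abstract}

\maketitle

\section{Introduction}

For a complex variety $Y$, write $A^\ast(Y)$ for its Chow groups with $\QQ$-coefficients. When $Y$ parametrizes varieties with marked points, these groups tend to be small for few points and enormous for many. In genus one, the place where the change occurs is known.

\begin{theorem}[Belorousski \cite{Bel}; cf. also \cite{GP}]
The $\QQ$-vector space $A^\ast(\overline M_{1,m})$ is finite-dimensional if and only if $m\le 10$.
\end{theorem}

Where does the change occur for hypersurfaces? Let $\XX\to B$ be the universal smooth hypersurface of degree $d$ in $\PP^{n+1}$, and let $\XX^m$ be its $m$th fibre power. The question matters for the study of cycles on individual hypersurfaces. Voisin's method of spreading out \cite{V}, and the work on the Franchetta property that grew from it \cite{FLV}, prove relations in the Chow ring of a power $X^m$ by first finding generators for $A^\ast(\XX^m)$.

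Any $d+1$ distinct points impose independent conditions on forms of degree $d$. The stratified projective bundle argument of \cite{FLV} therefore shows that hyperplane classes and diagonals generate $A^\ast(\XX^m)$ for $m\le d+1$. For plane curves, Canning--Larson \cite{CL} obtain generators for $m\le 3d-1$, which is the range where distinct points on a smooth curve impose independent conditions. Our main result gives the exact range in higher dimension. It turns out not to depend on the dimension.

\begin{thm}[=Theorem \ref{main}]
Let $n\ge2$ and $d\ge9$. If $m\le 3d-1$, then $A^\ast(\XX^m)$ is finite-dimensional. If $m\ge 3d$, it has uncountable dimension.
\end{thm}

The new cycles come from the $3d$ points in which a hypersurface meets a plane cubic. It is easy to see that they are non-trivial if singular hypersurfaces are allowed. The difficulty is to show that they survive when the discriminant is removed, as the complement is affine and offers no complete test varieties outside the fibres. We construct a homomorphism that detects these cycles and kills everything supported on the discriminant. The last step of the construction needs $n\ge 2$, and for curves the conclusion is indeed false:

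\begin{thm}[=Theorem \ref{plane}]
Let $n=1$ and $d\ge4$. If $m\le\max(3d,4d-5)$, then $A^\ast(\XX^m)$ is generated by hyperplane classes and diagonals.
\end{thm}

Two cases are left open: we do not determine the exact range for plane curves, nor for $d\le 8$ (cf. Remark \ref{limits}).

\begin{conventions}
Schemes are of finite type over $\C$, and Chow groups are tensored with $\QQ$. We write $\PP(K)$ for the bundle of lines in $K$, and $\xi=c_1(\OO_{\PP(K)}(1))$. For a section $s$ of a vector bundle, $s^!$ is the localized top Chern class \cite[Section 14.1]{F}.
\end{conventions}

\section{Preliminaries}

\subsection{Pointed hypersurfaces}

Fix $n\ge1$ and $d\ge2$. Let $P=\PP^{n+1}$ and $W=H^0(P,\OO(d))$, and let $B\subset\PP(W)$ be the locus of smooth hypersurfaces. Thus
\[ \XX^m=\bigl\{(x_1,\dots,x_m,f)\in P^m\times B\ \big\vert\ f(x_i)=0\ \hbox{for all}\ i\bigr\}. \]
Let $h_i$ be the hyperplane class of the $i$th factor. Let $\Conf_m\subset P^m$ and $\XX^m_\circ\subset\XX^m$ be the open subsets where the points are distinct.

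The \emph{corank} of a finite set $Z\subset P$ is the corank of the evaluation map $W\to\bigoplus_{x\in Z}\OO(d)_x$. We call $Z$ \emph{dependent} if its corank is positive. A \emph{circuit} is a minimal dependent set.

\begin{lemma}\label{basic}
\hfill
\begin{enumerate}
\item If the corank is constant on a locally closed subset $\Sigma\subset\Conf_m$, then $A_\ast(\XX^m\vert_\Sigma)$ is spanned by pullbacks of classes on $\Sigma$.
\item The complement of $\XX^m_\circ$ is the union of the diagonals $\Delta_{ij}\cong\XX^{m-1}$.
\item The pullback $A^\ast(\XX^m)\to A^\ast(\XX^{m+1})$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\XX^m\vert_\Sigma$ is open in a projective bundle over $\Sigma$. The class $\xi$ vanishes on $B$, because $B$ is the complement of a hypersurface in $\PP(W)$. Point (2) is clear. For (3), multiplying by $h_{m+1}^n/d$ and pushing forward gives a left inverse.
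\end{proof}

\subsection{Cayley--Bacharach sets}

A finite set $Z\subset P$ satisfies $CB(k)$ if every form of degree $k$ that vanishes at all but one of its points vanishes on $Z$. Equivalently, after choosing vectors representing the points, there are \emph{non-zero} scalars $p_x$ with $\sum_{x\in Z}p_x\,g(x)=0$ for all forms $g$ of degree $k$. A circuit satisfies $CB(d)$. We use the following result, which extends work of Lopez--Pirola \cite{LP}.

\begin{theorem}[Picco \cite{Pi}]\label{picco}
Let $Z$ be a finite set in a projective space that satisfies $CB(k)$, where $k\ge1$. If $\vert Z\vert\le 3k-1$, then $Z$ lies on a curve of degree at most $2$. If $\vert Z\vert\le 4k-5$, then $Z$ lies on a curve of degree at most $3$. The curves may be reducible.
\end{theorem}

\subsection{Small Chow groups}

The next lemma is a standard use of the decomposition of the diagonal (cf. \cite{Ja}, \cite{To}).

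\begin{lemma}\label{forms}
Let $T$ be a dense open subset of a smooth projective variety $\bar T$. If $\bar T$ carries a non-zero holomorphic form of odd degree, then $A^\ast(T)$ has uncountable dimension.
\end{lemma}

\begin{proof}
Suppose not. Choose a countable algebraically closed field $k\subset\C$ over which $\bar T$, $T$ and a spanning set of $A^\ast(T)$ are defined. Any finitely generated extension $F$ of $k$ embeds in $\C$ over $k$, and $A^\ast(T_F)\to A^\ast(T_\C)$ is injective. Hence $A^\ast(T_F)$ is spanned by classes defined over $k$.

By noetherian induction on the first factor, $A^\ast(\bar T_k\times T_k)$ is spanned by exterior products. In particular, the diagonal of $\bar T$ restricts to a class $\sum a_i\times b_i$ on $\bar T\times T$. Letting this class act on cohomology, we see that $H^\ast(\bar T,\C)\to H^\ast(T,\C)$ vanishes in odd degrees. But this map is injective on holomorphic forms \cite[Section 3.2]{De}.
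\end{proof}

\subsection{A localized Chern class}\label{ss:phi}

We need an elementary version of the cosection localization of Kiem--Li \cite{KL}.

Let $\sigma\colon K\to L$ be a map from a vector bundle of rank $r$ to a line bundle, on a variety $U$. Let $\Theta\subset U$ be the locus where $\sigma$ vanishes. Assume that $K$ and $L$ are trivial on $\Theta$, and let $f_0\colon\Theta\to\PP(K)$ be the section given by the first basis vector. The map $\sigma$ induces a section $e$ of $L\otimes\OO(1)$ on $\PP(K)$. Let $\YY$ be its zero scheme, with projection $p\colon\YY\to U$.

On $\YY$, the map $\sigma$ descends to a section $s$ of the bundle $(K/\OO(-1))^\vee\otimes L$, and $s$ vanishes exactly on $\PP(K)\vert_\Theta$. For any morphism $S\to U$, we denote base change by a subscript and define
\[ \Phi_S:=p_\ast\circ s^!\colon\ A_\ast(\YY_S)\ \to\ A_{\ast-r+1}(\Theta_S). \]
These maps commute with proper pushforward in $S$, and with Chern classes of bundles on $S$ \cite[Chapter 6]{F}.

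\begin{lemma}\label{phi}
Assume that $\dim S<r$.
\begin{enumerate}
\item $\Phi_S(e^!\beta)=0$ for all $\beta\in A_\ast(\PP(K)_S)$.
\item On classes supported over $\Theta_S$, one has $\Phi_S=(-1)^{r-1}f_0^\ast$. In particular, $\Phi_S$ is surjective.
\item $\Phi_S(\xi\cdot y)=0$ for all $y\in A_\ast(\YY_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $\beta=\xi^a\cdot p^\ast\alpha$ with $\alpha\in A_\ast(S)$. Localized top Chern classes are multiplicative in the exact sequence
\[ 0\to (K/\OO(-1))^\vee\otimes L\to K^\vee\otimes L\to \OO(1)\otimes L\to0 . \]
Hence $s^!e^!\beta=\xi^a\cdot p^\ast(\sigma^!\alpha)$. The operator $\sigma^!$ lowers dimension by $r>\dim S$, so this is zero.

(2) Over $\Theta_S$ the section $s$ is zero, so $s^!$ is multiplication by the top Chern class $(-\xi)^{r-1}$. On a trivial $\PP^{r-1}$-bundle, multiplying by $\xi^{r-1}$ and pushing forward is the same as pulling back by a constant section.

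(3) Over $S\setminus\Theta_S$, the scheme $\YY_S$ is a hyperplane subbundle of $\PP(K)_S$. So $A_\ast(\YY_S)$ is spanned by the classes in (1) and those in (2). Both kinds are stable under multiplication by $\xi$, and $f_0^\ast\xi=0$.
\end{proof}

\section{Main results}

\subsection{Fewer than $3d$ points}

\begin{proposition}\label{small}
Let $n\ge1$, $d\ge2$ and $m\le3d-1$. Then $A^\ast(\XX^m)$ is finite-dimensional.
\end{proposition}

\begin{proof}
By Lemma \ref{basic} and induction on $m$, it suffices to stratify $\Conf_m$ by locally closed subsets that have constant corank and finite-dimensional Chow groups.

By Theorem \ref{picco}, a circuit with at most $3d-1$ points lies on a line, a smooth conic or a pair of lines. For each such curve $C$, the map $W\to H^0(C,\OO(d))$ is surjective. It follows that these circuits are exactly the following sets:
\begin{itemize}
\item $d+2$ points on a line;
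\item $2d+2$ points on a smooth conic;
\item $d+1$ points on each of two intersecting lines, none of them at the intersection.
\end{itemize}

Given $Z\in\Conf_m$, call a line \emph{rich} if it contains at least $d+1$ points of $Z$. Call a smooth conic rich if it contains at least $2d+2$. Three rich lines would require at least $3d$ points, a rich line and a rich conic $3d+1$ points, and two rich conics $4d$ points. So $Z$ has either at most two rich lines and no rich conic, or one rich conic and no rich line. The \emph{type} of $Z$ records which case occurs, which of the $x_i$ lie on each rich curve, and whether two rich lines meet.

By the list of circuits, knowing the type is equivalent to knowing which subsets of $Z$ are dependent and which $(d+1)$-element subsets are collinear. Both collections can only grow under specialization. The types therefore define a stratification of $\Conf_m$, and the corank is constant on each stratum.

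A line is determined by two of its points, and a smooth conic by five. So each stratum is an open subset of the variety parametrizing the rich curves, the prescribed points on them, and the remaining points in $P$. When there is no conic, this variety is open in a tower of Grassmann bundles. When there is a conic, we first choose its plane and five of its points. The conic then has a section, so every further point on it moves in a projective bundle. In both cases the Chow groups are finite-dimensional.
\end{proof}

\subsection{The case of $3d$ points}

In this subsection $n\ge2$, $d\ge9$ and $m=3d$. Let $\Theta'\subset\Conf_m$ be the set of those $Z$ that lie on a smooth plane cubic $E\subset P$ and satisfy $Z\in\vert\OO_E(d)\vert$. The cubic $E$ is unique. The first $m-1$ points of $Z$ are general on $E$ and determine the last one, so $\Theta'$ is irreducible.

Let $U\subset\Conf_m$ be the subset defined by the following conditions:
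\begin{itemize}
\item[(u1)] no three points of $Z$ are collinear;
\item[(u2)] no $m-1$ points of $Z$ are dependent;
\item[(u3)] no $m-2$ points of $Z$ lie on a union of rational curves of total degree at most $3$.
\end{itemize}
This subset is open. For (u3), this is because unions of rational curves form a closed subset of the Chow variety. It contains the general point of $\Theta'$: (u1) is clear, (u2) is Riemann--Roch on $E$, and (u3) holds because such a union meets $E$ in at most $9$ points.

A reduced curve of degree at most $3$ is either a smooth plane cubic or a union of rational curves. Hence the set $T\subset U$ of configurations lying on a smooth plane cubic $E_Z$ is closed in $U$. So is
\[ \EE:=\bigl\{(Z,w)\ \big\vert\ Z\in T,\ w\in E_Z\bigr\}\ \subset\ U\times P \]
in $U\times P$. Put $\Theta:=\Theta'\cap U$.

\begin{lemma}\label{class}
Let $Z=(x_1,\dots,x_m)\in U$ and $w\in P$.
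\begin{enumerate}
\item $Z$ is dependent if and only if $Z\in\Theta$.
\item Suppose that for every $j$, the functional $f\mapsto f(x_j)$ on $W$ is a linear combination of the $f(x_i)$ with $i\ne j$ and of the first partial derivatives of $f$ at $w$. Then $Z\in\Theta$ or $(Z,w)\in\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z$ is dependent, it is a circuit by (u2). Since $3d\le4d-5$, Theorem \ref{picco} and (u3) show that $Z$ lies on a smooth plane cubic $E$. For $Z\subset E$, being dependent means that $H^1(E,\OO_E(d)(-Z))\ne0$, i.e. that $Z\in\vert\OO_E(d)\vert$.

(2) A general linear combination of the given relations has the form
\begin{equation}\label{rel}
\sum_{i=1}^m p_i\,f(x_i)=\partial_vf(w)\qquad\hbox{for all }f\in W,
\end{equation}
where $v$ is a vector and all $p_i$ are non-zero. Let $\Lambda\subset P$ be the point or line spanned by $w$ and $v$. Choose a linear form $\ell$ that vanishes on $\Lambda$ and at no point of $Z':=Z\setminus\Lambda$. Taking $f=\ell g$ in \eqref{rel} shows that $Z'$ satisfies $CB(d-1)$. By (u1), and because $d\ge9$, we have
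\[ m-2\le\vert Z'\vert\le 3d\le 4(d-1)-5 . \]
By Theorem \ref{picco} and (u3), $Z'$ lies on a smooth plane cubic $E$.

The ideal of $E$ is generated in degrees at most $3$, and $Z\setminus E$ has at most two points. Suppose $x_j\notin E$ and $x_j\ne w$. Choose a cubic form $q$ vanishing on $E$ with $q(x_j)\ne0$. Choose also a form $g$ of degree $d-3$ with $g(x_j)\neq0$ that is singular at $w$ and vanishes at the other point of $Z\setminus E$, if there is one. Then \eqref{rel} with $f=qg$ gives $p_j=0$, which is false. Hence $Z\setminus E\subset\{w\}$.

If $w\in E$, it follows that $(Z,w)\in\EE$. Suppose $w\notin E$. Forms of degree $d$ vanishing on $E$ then have arbitrary $1$-jets at $w$, and we apply \eqref{rel} to these forms. If $w=x_j$, we find that $\partial_vf(w)=p_jf(x_j)$ for all $f\in W$. The other $m-1$ points are then dependent, against (u2). So $w\notin Z$, and we find that $\partial_vf(w)=0$ for all $f\in W$. Now $Z$ is dependent, and (1) applies.
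\end{proof}

By (u2), the forms vanishing at all $x_i$ with $i\ne j$ form a vector bundle $K_j$ on $U$, of rank $r=\dim W-m+1$. Let $K=K_m$, let $L$ be the pullback of $\OO(d)$ from the last factor, and let $\sigma\colon K\to L$ be evaluation at $x_m$. By Lemma \ref{class}(1), $\sigma$ vanishes exactly on $\Theta$. In the notation of subsection \ref{ss:phi},
\[ \YY=\bigl\{(Z,f)\in U\times\PP(W)\ \big\vert\ f\vert_Z=0\bigr\}, \]
and $\XX^m\vert_U$ is the open subset of $\YY$ where $f$ is smooth. Since $\dim W\ge\binom{n+1+d}{3}>3d(n+2)$, we have $r>\dim U\ge\dim\EE$.

Each $Z\in\Theta$ is a reduced complete intersection of forms of degree at most $d$. By Bertini, it lies on a smooth hypersurface of degree $d$. After removing a proper closed subset of $\Theta$ from $U$, we may therefore assume the following:
\begin{itemize}
\item[(t1)] $\Theta$ is smooth, $K$ and $L$ are trivial on $\Theta$, and the hypersurface $f_0(Z)$ is smooth for all $Z\in\Theta$;
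\item[(t2)] the bundle of linear forms vanishing on $E_Z$ is trivial on $\Theta$, and so is the line bundle spanned by the equation of $E_Z$ in its plane;
\item[(t3)] some fixed linear subspace of codimension $2$ in $P$ misses $E_Z$ for all $Z\in\Theta$.
\end{itemize}

\begin{proposition}\label{key}
The map $\Phi_U\colon A_\ast(\YY)\to A_\ast(\Theta)$ kills every class supported on the locus where $f$ is singular. Consequently, there is a surjection
\[ A^\ast(\XX^{3d})\ \twoheadrightarrow\ A^\ast(\Theta). \]
\end{proposition}

\begin{proof}
The second statement follows from the first, by Lemma \ref{phi}(2) and the localization sequence. Let
\[ \NN:=\bigl\{(Z,w,f)\in U\times P\times\PP(W)\ \big\vert\ f\vert_Z=0,\ f\hbox{ is singular at }w\bigr\}. \]
The projection $\nu\colon\NN\to\YY$ is proper, and its image is the locus where $f$ is singular. So we must show that $\Phi_U\circ\nu_\ast=0$.

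Let $\NN_j\supset\NN$ be defined by omitting the equation $e_j:=f(x_j)=0$. We claim that $A_\ast(\NN)$ is spanned by classes of three kinds:
\begin{itemize}
\item[(a)] classes $e_j^!\beta$, where $1\le j\le m$ and $\beta\in A_\ast(\NN_j)$;
\item[(b)] classes supported over $\Theta\times P$;
\item[(c)] classes supported over $\EE$.
\end{itemize}
To see this, consider the complement in $U\times P$ of the closed set $(\Theta\times P)\cup\EE$. Stratify it by irreducible subsets $S$ on which the linear systems of equations defining $\NN$ and the $\NN_j$ have constant rank. By Lemma \ref{class}(2), for each $S$ there is an index $j$ such that $\NN\vert_S$ is a hyperplane subbundle of the projective bundle $\NN_j\vert_S$. Every class on $\NN\vert_S$ is then of the form $e_j^!\beta$ with $\beta\in A_\ast(\NN_j\vert_S)$. Taking the closure of $\beta$ extends this to a class of kind (a) supported over $\bar S$. The claim follows by induction on the strata.

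\smallskip\noindent\emph{Kind (a).}
Forgetting $w$ gives a proper map $\NN_j\to\PP(K_j)$. So $\nu_\ast(e_j^!\beta)=e_j^!\beta'$ for some $\beta'\in A_\ast(\PP(K_j))$. By the projective bundle formula, $\beta'$ is obtained from a class on $U\times\PP(W)$ by applying the $e_i^!$ with $i\ne j$. These operators commute. Hence $e_j^!\beta'=e_m^!\beta''$ for some $\beta''\in A_\ast(\PP(K))$, and Lemma \ref{phi}(1) applies.

\smallskip\noindent\emph{Kind (b).}
The image of such a class is supported over $\Theta$. By (t1), its support is disjoint from the section $f_0$. So Lemma \ref{phi}(2) applies.

\smallskip\noindent\emph{Kind (c).}
Let $(Z,w,f)\in\NN$ with $(Z,w)\in\EE$. The restriction of $f$ to $E_Z$ is a section of a line bundle of degree $3d$. It has at least $3d+1$ zeros counted with multiplicity, so it vanishes.

Let $I$ be the bundle on $\EE$ of forms of degree $d$ vanishing on $E_Z$. Let $N$ be the bundle of rank $n$ whose fibre at $(Z,w)$ is the normal space of $E_Z\subset P$ at $w$. The derivative at $w$ gives a surjection $I\to N^\vee(d)$. By the previous paragraph, $\NN\vert_\EE$ is, as a set, the projectivization of its kernel. This is the zero locus in $\PP(I)\subset\YY_\EE$ of a regular section of $N^\vee(d)\otimes\OO_{\PP(I)}(1)$, and all its classes are restricted from $\PP(I)$. Thus a class of kind (c) maps to
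\[ c_n\bigl(N^\vee(d)\otimes\OO_{\PP(K)}(1)\bigr)\cdot y\ \in\ A_\ast(\YY_\EE) \]
for some $y\in A_\ast(\YY_\EE)$. By Lemma \ref{phi}(3), the image of this class under $\Phi_\EE$ is
\[ c_n\bigl(N^\vee(d)\bigr)\cdot\Phi_\EE(y)\ \in\ A_\ast(\EE\vert_\Theta). \]
Let $H$ be the hyperplane class of the point $w$. By (t2), the restriction of $N^\vee(d)$ to $\EE\vert_\Theta$ is an extension of $\OO_P(d-3)$ by $\OO_P(d-1)^{\oplus(n-1)}$. Its top Chern class is therefore
\begin{equation}\label{euler}
(d-3)(d-1)^{n-1}H^n .
\end{equation}
By (t3), $H^2$ acts as zero on $A_\ast(\EE\vert_\Theta)$. As $n\ge2$, so does \eqref{euler}. Since $\Phi$ commutes with pushforward along the proper map $\EE\to U$, this finishes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge9$. If $m\le 3d-1$, then $A^\ast(\XX^m)$ is finite-dimensional. If $m\ge 3d$, it has uncountable dimension.
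\end{theorem}

\begin{proof}
The first statement is Proposition \ref{small}. For the second, by Lemma \ref{basic}(3) and Proposition \ref{key}, it is enough to show that $A^\ast(\Theta)$ has uncountable dimension.

Since $3d-1\ge11$, the map
\[ \Theta\ \to\ M_{1,11},\qquad Z\mapsto (E_Z,x_1,\dots,x_{11}) \]
is dominant. The cusp form of weight $12$ gives a non-zero holomorphic $11$-form on a smooth projective model of $M_{1,11}$ (cf. \cite{GP}). Its pullback is a non-zero holomorphic form on a smooth projective compactification of $\Theta$. Now apply Lemma \ref{forms}.
\end{proof}

\subsection{Plane curves}

For $n=1$, the class \eqref{euler} has degree $3(d-3)$ on each cubic, and the argument above breaks down. In fact the cycles coming from cubics are now tautological.

\begin{theorem}\label{plane}
Let $n=1$, $d\ge4$ and $m\le\max(3d,4d-5)$. Then the $\QQ$-algebra $A^\ast(\XX^m)$ is generated by the classes $h_i$ and $\Delta_{ij}$.
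\end{theorem}

\begin{proof}
By Lemma \ref{basic}(2) and induction on $m$, it suffices to show that $A^\ast(\XX^m_\circ)$ is spanned by monomials in the $h_i$. By Lemma \ref{basic}(1), this holds on the open subset where the points are not dependent.

Let $Z$ be a dependent set of $m$ points on a smooth curve $X$ of degree $d$, and let $H$ be the hyperplane class of $X$. By Serre duality, the corank of $Z$ is $h^0(X,Z-3H)$. So $Z\sim3H+R$, where $R$ is effective of degree $m-3d$. Either $R=0$, or $\deg R\le d-5$. In the latter case $R$ imposes independent conditions on $\vert(d-6)H\vert$ and on $\vert(d-3)H\vert$. In both cases, Riemann--Roch gives
\[ h^0(X,3H+R)=h^0(X,3H),\qquad h^0(X,R)=1 . \]
Hence $Z=(E\cap X)+R$ for a plane cubic $E$, possibly singular. Moreover, for $x\in E\cap X$ the class $R-x$ is not effective, so $Z\setminus\{x\}$ is not dependent.

For a subset $J\subset\{1,\dots,m\}$ with $3d$ elements, let
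\[ D_J:=\bigl\{(E,Z,f)\in\vert\OO(3)\vert\times\XX^m_\circ\ \big\vert\ x_i\in E\hbox{ for all }i\in J\bigr\}. \]
The maps $D_J\to\XX^m_\circ$ are proper, and we have just seen that their images cover the dependent locus. It remains to show that every class on $D_J$ pushes forward to a polynomial in the $h_i$.

Fix $j\in J$. Let $M$ be the projective scheme of tuples $(E,(x_i)_{i\ne j})$ such that $x_i\in E$ for $i\in J\setminus\{j\}$. Let $M^\circ\subset M$ be the open subset where the $m-1$ points are distinct and not dependent. Forgetting $x_j$ maps $D_J$ to the projective bundle over $M^\circ$ of curves of degree $d$ through these points. This map is an open immersion. Indeed, a smooth curve $X$ of degree $d$ meets $E$ in a divisor of degree $3d$, and $x_j$ is recovered as the point residual to the other $3d-1$. Since $\xi=0$ on $B$, the group $A_\ast(D_J)$ is spanned by the preimages $D_V$ of closed subvarieties $V\subset M$. If non-empty, $D_V$ is irreducible of dimension $\dim V+\dim B-(m-1)$.

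Let $\widehat V\subset\vert\OO(3)\vert\times(\PP^2)^m$ be obtained from $V$ by letting $x_j$ range over all of $E$. It has pure dimension $\dim V+1$. Intersect $\widehat V\times B$ with the $m$ divisors $f(x_i)=0$. Where the points are distinct, the intersection is $D_V$, and it has the expected dimension. So the intersection product there is a positive multiple of $[D_V]$. Its pushforward to $\XX^m_\circ$ is the pullback of the pushforward of $[\widehat V]$ to $(\PP^2)^m$. This is a polynomial in the $h_i$.
\end{proof}

\begin{remark}\label{limits}
For plane curves of degree $d\ge6$, new dependent sets appear at $m=4d-4$, namely the complete intersections of type $(4,d-1)$. I have not been able to decide whether they contribute non-tautological classes.

In Theorem \ref{main}, the hypothesis $d\ge9$ is needed for the application of Theorem \ref{picco} in Lemma \ref{class}(2). For $d\le8$, we only prove the finiteness statement of Proposition \ref{small}.
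\end{remark}

\section{Generically defined cycles}

Let $X$ be a fibre of $\XX\to B$. The image of the restriction map $A^\ast(\XX^m)\to A^\ast(X^m)$ is the ring $GDA^\ast(X^m)$ of generically defined cycles. This is the ring that the Franchetta property is about \cite{FLV}.

\begin{corollary}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge2$.
\begin{enumerate}
\item If $m\le3d-1$, then $GDA^\ast(X^m)$ is finite-dimensional.
\item If $X$ is a plane curve of degree $d\ge4$ and $m\le\max(3d,4d-5)$, then $GDA^\ast(X^m)$ is generated by hyperplane classes and diagonals.
\end{enumerate}
\end{corollary}

\begin{proof}
Restrict the statements of Proposition \ref{small} and Theorem \ref{plane} to $X^m$.
\end{proof}

\begin{remark}
Let $n\ge2$, $d\ge9$ and $m\ge3d$. Theorem \ref{main} shows that no stratification of $\XX^m$ has strata with finite-dimensional Chow groups. So (1) cannot be extended by a finer stratification of the total space. This does not mean that $GDA^\ast(X^m)$ is infinite-dimensional, since the cycles detected by Proposition \ref{key} may restrict to zero on the fibres.
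\end{remark}

\end{document}
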